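# A direct proof of the Harvey–Lawson theorem on prescribed interior singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved existence and uniqueness for the Dirichlet problem with prescribed interior poles for degenerate elliptic cone equations. We give a short proof by a single application of Perron's method. The only theorem we import is the ordinary comparison principle. Two further short arguments strengthen their results. Their hypothesis that a global subsolution with the given poles exists is always satisfied, so no convexity is needed for several poles. Their existence theorem for one finite-type singularity extends to several singularities and to non-convex equations.

## 1. Statements and previous work

### The problem

A *cone subequation* is a closed, nonempty, proper subset $F$ of the real symmetric $n\times n$ matrices such that $tF=F$ for $t>0$ and $F+P\subset F$ for $P\ge0$. We write $P_e$ for the orthogonal projection onto the line spanned by a unit vector $e$.

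An upper semicontinuous (usc) function $v$ with values in $[-\infty,\infty)$ is a *subsolution* if $D^2f(x)\in F$ whenever a $C^2$ function $f$ touches $v$ from above at $x$. A lower semicontinuous function $w$ with values in $(-\infty,\infty]$ is a *supersolution* if $D^2f(x)\notin\operatorname{Int}F$ whenever $f$ touches $w$ from below at $x$. A function that is both is *harmonic*. In the language of [HL16], $v$ is $F$-subharmonic and $-w$ is $\widetilde F$-subharmonic.

For $C^2$ functions it suffices to check these conditions on the Hessian of the function itself. Constants are harmonic. All three classes are preserved by translations and by $u\mapsto tu+c$ with $t>0$.

Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $\varphi\in C(\partial\Omega)$, and let $\Sigma=\{x_1,\dots,x_k\}\subset\Omega$. At each $x_j$ we prescribe a *singularity* $h_j$. This is a continuous $[-\infty,\infty)$-valued subsolution near $x_j$ which, away from $x_j$, is harmonic and greater than $h_j(x_j)$. It is *polar* if $h_j(x_j)=-\infty$. Otherwise it has *finite type*, and we normalize $h_j(x_j)=0$.

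A *solution* is a function $H\in C(\overline\Omega\setminus\Sigma)$ that is harmonic in $\Omega\setminus\Sigma$, equals $\varphi$ on $\partial\Omega$, and satisfies, as $x\to x_j$,

$$
H=h_j+O(1)\quad\text{(polar type)},\qquad H=H(x_j)+(1+o(1))\,h_j\quad\text{(finite type)}.
$$

For existence we need a condition on the boundary. Suppose $\partial\Omega$ is $C^2$. Let $d$ be the signed distance to it, negative in $\Omega$, and let $\nu=\nabla d$. Call $\Omega$ *admissible* if for each $\xi\in\partial\Omega$ there is $\tau>0$ such that

$$
Q:=D^2d(\xi)+\tau P_{\nu(\xi)}\quad\text{satisfies}\quad Q\in\operatorname{Int}F,\quad -Q\notin F. \tag{1}
$$

Harvey and Lawson assume that $\partial\Omega$ is strictly $F$-convex, meaning that $Q\in\operatorname{Int}F$ for all large $\tau$. They also assume condition (F3): $-P_e\notin F$ for every $e$. These assumptions imply (1), because $-Q/\tau\to-P_\nu$ and $F$ is closed. Thus the following two theorems contain their main result, [HL16, Theorems 1.3 and 1.4].

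**Theorem A (uniqueness).** *For any cone subequation, any bounded domain and singularities of either type, there is at most one solution.*

**Theorem B (existence).** *Let $\Omega$ be admissible and let the $h_j$ be polar. Assume:*

> **(H)** *There is a continuous $\psi:\overline\Omega\to[-\infty,\infty)$, finite off $\Sigma$ and a subsolution in $\Omega$, with $\psi=h_j+O(1)$ near each $x_j$.*

*Then a solution exists. It is the pointwise supremum of the family*

$$
\mathcal F=\{v\text{ usc on }\overline\Omega:\ v\text{ is a subsolution in }\Omega,\ \ v\le\varphi\text{ on }\partial\Omega,\ \ v\le h_j+O(1)\text{ near each }x_j\}.
$$

### Previous work

For the complex Monge–Ampère equation, such solutions are the pluricomplex Green functions of Lempert [Lem], Klimek [K], Lelong [Le] and Zeriahi [Z]. General maximal singularities were treated by Zahariuta; see [R, §2.4]. Armstrong, Sirakov and Smart [ASS] constructed fundamental solutions for uniformly elliptic cone equations and classified the isolated singularities that are bounded on one side. Recently Xiao [X] obtained smooth solutions of $\sigma_{n-1}(D^2u)=0$ with one singularity of large prescribed density.

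For general cone subequations, the only proof I know is that of [HL16, §§5–6]. It proceeds as follows.

1. Prove removable singularity lemmas for subaffine functions, one for each type of singularity.
2. Remove small balls about the poles and solve a Dirichlet problem on each perforated domain. This uses [HL11, §12] and additional barriers on the inner spheres.
3. Extend these solutions across the holes, and show that the extensions are subsolutions that increase as the holes shrink.
4. Control the limit by the solution of the ordinary Dirichlet problem and by an estimate on annuli.
5. Use comparison to show that the limit is continuous and equals the Perron function.

### What is new

Sections 2–4 give a complete proof of Theorems A and B. It uses no removable singularity theorem, no auxiliary Dirichlet problem, no inner barriers and no approximating sequence. Uniqueness for both types is one argument. Since there are no inner boundaries, (F3) is no longer needed.

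The ingredients are classical. Perron's method for viscosity solutions is due to Ishii [I]; see also [CIL, §4]. Envelopes with prescribed poles are standard in pluripotential theory. The device of multiplying a subsolution by a factor slightly greater than $1$ is also used in [HL16].

Sections 5 and 6 are not needed for Theorems A and B. They prove two results that go beyond [HL16].

**Theorem C.** *Hypothesis (H) holds for every finite collection of polar singularities. It can therefore be deleted from Theorem B.*

For example, suppose $F$ has Riesz characteristic $p\ge2$, that is, $I-pP_e\in\partial F$ for all $e$. Put $K_p=-|x|^{2-p}$ for $p>2$ and $K_2=\log|x|$. On an admissible domain one can then prescribe $h_j=\Theta_jK_p(x-x_j)$ for arbitrary $\Theta_j>0$. For $k\ge2$, [HL16, Theorem 3.5] requires $F$ to be convex. This excludes, for instance, $F=\{\lambda_{\min}+(p-1)\lambda_{\max}\ge0\}$ with $n\ge3$, which Theorem C covers.

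For finite-type singularities we use two conditions. The first is hypothesis (H3) of [HL16].

> **(T)** If a continuous function $u$ is a subsolution near $x_j$ and harmonic in a punctured neighbourhood of $x_j$, then $(u-u(x_j))/h_j$ has a limit at $x_j$.
>
> **(E)** $I-P_e\in\operatorname{Int}F$ for every unit vector $e$.

**Theorem D.** *Let $\Omega$ be admissible, and let each $h_j$ have finite type and satisfy (T). If $k=1$ or (E) holds, then a solution exists.*

The corresponding result [HL16, Theorem 7.4] assumes that $k=1$ and that $F$ is convex.

## 2. Three standard facts

None of these facts concerns singularities. We write $u^*$ and $u_*$ for the upper and lower semicontinuous regularizations of $u$.

**Comparison.** *Let $v$ be a subsolution and $w$ a supersolution on a bounded open set $U$. If $v-w$ extends to a usc function $\overline U\to[-\infty,\infty)$, then this extension attains its maximum on $\partial U$.*

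This is the one result we import; [HL16] uses it too. By [HL09, Theorem 6.5 and Lemma 2.2], $\max_K(v-w)=\max_{\partial K}(v-w)$ for every compact $K\subset U$. If the set of maximum points missed $\partial U$, a compact neighbourhood of it in $U$ would violate this equality.

**Gluing.** *Let $v$ be a subsolution on $U$ and let $B$ be an open ball. Let $b$ be a subsolution on $B\cap U$ with $b\le v$ near $\partial B$. Then the function $v\vee_B b$, equal to $\max(v,b)$ in $B$ and to $v$ elsewhere, is a subsolution.*

Indeed, the definition is local, and a function touching $\max(v,b)$ from above touches $v$ or $b$ from above.

**Suprema** [CIL, Lemma 4.2]. *If $u$ is the supremum of a nonempty family of subsolutions and is bounded above, then $u^*$ is a subsolution.*

To recall the proof, let $f$ touch $u^*$ from above at $x$. After adding $|y-x|^4$ to $f$, we may assume that $x$ is the only maximum point of $u^*-f$ on a small closed ball. Choose $v_i$ in the family and $y_i\to x$ with $v_i(y_i)\to u^*(x)$. Maximum points $z_i$ of $v_i-f$ on the ball satisfy $(u^*-f)(z_i)\ge(v_i-f)(y_i)\to0$, so $z_i\to x$. Hence $D^2f(z_i)\in F$ for large $i$, and $D^2f(x)\in F$.

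## 3. Proof of Theorem A

Let $H$ and $H'$ be solutions, let $t>1$, and put $u=tH-H'$. At a polar point,

$$u=(t-1)h_j+O(1)\to-\infty .$$

At a finite-type point,

$$u=u(x_j)+(t-1+o(1))\,h_j .$$

So $u$ extends continuously to a map $\overline\Omega\to[-\infty,\infty)$ with a strict local minimum at every $x_j$. By comparison on $\Omega\setminus\Sigma$, its maximum is attained on $\partial\Omega\cup\Sigma$, and therefore on $\partial\Omega$. Thus

$$tH-H'\le(t-1)\max\varphi .$$

Letting $t\downarrow1$ gives $H\le H'$. By symmetry $H=H'$. ∎

## 4. Proof of Theorem B

Let $V$ be a union of small open balls about the $x_j$ with disjoint closures in $\Omega$. Let $h$ be the function on $\overline V$ that equals $h_j$ on the $j$-th ball. We need a one-sided form of the preceding argument.

**Lemma 1.** *Let $U$ be open with $\Sigma\subset U\subset\Omega$. Let $v$ and $-w$ be usc on $\overline U\setminus\Sigma$, with $v$ a subsolution and $w$ a supersolution in $U\setminus\Sigma$. Suppose that $v\le h+C$ and $w\ge h-C$ near $\Sigma$. If $v\le w$ on $\partial U$, then $v\le w$ in $U\setminus\Sigma$.*

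*Proof.* For $t>1$ we have $tv-w\le(t-1)h+(t+1)C\to-\infty$ at $\Sigma$. Comparison on $U\setminus\Sigma$ gives $tv-w\le(t-1)\max_{\partial U}v^+$. Let $t\downarrow1$. ∎

Subtract a constant from $\psi$ so that $\psi\le\varphi$ on $\partial\Omega$. Then $\psi\in\mathcal F$. Put $H=\sup\mathcal F$ and $M=\max\varphi$.

**Step 1: the poles.** Every $v\in\mathcal F$ satisfies $v\le M$, by comparison. Hence $v\le h+C_0$ on $\partial V$, where $C_0=M-\min_{\partial V}h$ does not depend on $v$. Lemma 1 extends this inequality to $V$. Therefore

$$
\psi\le H\le M\ \text{ on }\overline\Omega,\qquad H\le h+C_0\ \text{ on }V. \tag{2}
$$

In particular, $H=h_j+O(1)$ near $x_j$.

**Step 2: the boundary.** Fix $\xi\in\partial\Omega$, take $\tau$ and $Q$ from (1), and put

$$\beta=d+\tfrac{\tau}{2}d^2-\delta|x-\xi|^2,\qquad\text{so that}\quad D^2\beta(\xi)=Q-2\delta I .$$

Choose $\delta>0$ small, and then a small ball $B$ centred at $\xi$ whose closure misses $\Sigma$. By (1), $\beta$ is a subsolution and $-\beta$ is a supersolution in $B$. Also $\beta\le-\delta|x-\xi|^2$ on $\overline B\cap\overline\Omega$.

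Given $\varepsilon>0$, set $b_\pm=\varphi(\xi)\pm(\varepsilon-A\beta)$. For large $A$,

$$
b_-\le\varphi\le b_+\ \text{ on }\overline B\cap\partial\Omega,\qquad b_-<\psi\ \text{ and }\ M\le b_+\ \text{ on }\partial B\cap\overline\Omega .
$$

By gluing, $\psi\vee_B b_-\in\mathcal F$. By comparison on $B\cap\Omega$, every $v\in\mathcal F$ satisfies $v\le b_+$ there. Thus $b_-\le H\le b_+$ on $B\cap\overline\Omega$. Since $\varepsilon$ is arbitrary,

$$
H_*=H^*=\varphi\quad\text{on }\partial\Omega. \tag{3}
$$

**Step 3: the equation.** By the fact on suprema, $H^*$ is a subsolution. By (2), (3) and the continuity of $h$, it belongs to $\mathcal F$. Hence $H=H^*\in\mathcal F$.

Next, $H_*$ is a supersolution in $\Omega\setminus\Sigma$. Otherwise some $f$ touches it from below at a point $x\in\Omega\setminus\Sigma$ with $D^2f(x)\in\operatorname{Int}F$. For small $r$, the function

$$b(y)=f(y)-|y-x|^4+r^4/2$$

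is a subsolution on $B=B_r(x)\Subset\Omega\setminus\Sigma$, and $b<f\le H$ near $\partial B$. So $H\vee_B b\in\mathcal F$, which forces $b\le H$ on $B$. Then $b(x)\le H_*(x)=f(x)$, a contradiction.

Finally, $H_*\ge\psi\ge h-C$ near $\Sigma$. By (2) and (3), Lemma 1 applies on $\Omega$ with $v=H$ and $w=H_*$. It gives $H\le H_*$. So $H$ is continuous on $\overline\Omega\setminus\Sigma$ and harmonic in $\Omega\setminus\Sigma$. By (2) and (3), it is a solution. ∎

**Remark.** This section never uses that $\Sigma$ is finite. It applies to any compact $\Sigma\subset V\Subset\Omega$ and any continuous $h:\overline V\to[-\infty,\infty)$ that equals $-\infty$ exactly on $\Sigma$ and is harmonic in $V\setminus\Sigma$, given $\psi$ as in (H). Uniqueness then follows from Lemma 1. If such an $h$ is given on all of $\overline\Omega$, one may take $\psi=h$. This proves [HL16, Theorem 6.5] on compact polar sets as well.

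## 5. Proof of Theorem C

When $F$ is not convex, a sum of subsolutions need not be a subsolution. We show that sums of sufficiently mild cusps $|x-x_j|^{\alpha}$ still are, and we glue the singularities into these cusps.

**Lemma 2.** *If $F$ admits a polar singularity, then (E) holds.*

*Proof.* Let $h$ be a polar singularity at $0$, and suppose that $I-P_e\notin\operatorname{Int}F$. Write $x=ze+y$ with $y\perp e$. Choose $a>0$ so small that $h\le0$ on the cylinder $Z=\{0\le z\le a,\ |y|\le a\}$. Given $N>0$, choose $\eta\in(0,a)$ such that $h(y)\le-Na$ for $|y|\le\eta$. The function

$$w=Na\,|y|^2/\eta^2+N(z-a)$$

is a supersolution, because its Hessian is a positive multiple of $I-P_e$.

At points of $\partial Z$ where $|y|\ge\eta$ or $z=a$, we have $w\ge0\ge h$. On the rest of $\partial Z$ we have $w\ge-Na\ge h$. Comparison gives $h(ae/2)\le-Na/2$. Since $N$ is arbitrary and $h(ae/2)$ is finite, this is a contradiction. ∎

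**Lemma 3.** *Let the $h_j$ be singularities of either type. If $k=1$ or (E) holds, there is a continuous subsolution $\psi:\mathbb R^n\to[-\infty,\infty)$, finite off $\Sigma$, that equals $h_j$ plus a constant near each $x_j$.*

*Proof.* We first find a continuous $g:\mathbb R^n\to\mathbb R$ that is a subsolution off $\Sigma$ and has a strict local minimum at each $x_j$. If $k=1$, take $g=|x-x_1|^2$.

Otherwise, let $\mathcal K$ be the compact convex set of positive semidefinite matrices of trace $1$. For $S\in\mathcal K$, either $I-S$ is positive definite or $S=P_e$ for some $e$. In both cases $I-S\in\operatorname{Int}F$, using (E) in the second. By compactness there is $q\in(1,2)$ with $I-qS\in F$ for all $S\in\mathcal K$. Put

$$g(x)=\sum_j|x-x_j|^{2-q}.$$

With $e_j=(x-x_j)/|x-x_j|$, we have

$$D^2g=(2-q)\sum_j|x-x_j|^{-q}\,(I-qP_{e_j}).$$

This is a positive multiple of $I-qS$ for some $S\in\mathcal K$, so it lies in $F$. Each $x_j$ is a strict local minimum of $g$, since $0<2-q<1$ and the other summands are Lipschitz near $x_j$.

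Now choose $r$ small, and then $s\in(0,r)$ small, so that $\max_{\partial B_s(x_j)}g<\min_{\partial B_r(x_j)}g$ for all $j$. For large $A$ there are then constants $c_j$ with

$$\max_{\partial B_s(x_j)}(Ag-h_j)<c_j<\min_{\partial B_r(x_j)}(Ag-h_j).$$

Define

$$
\psi=\begin{cases}h_j+c_j&\text{on }\overline B_s(x_j),\\ \max(h_j+c_j,\,Ag)&\text{on }B_r(x_j)\setminus\overline B_s(x_j),\\ Ag&\text{elsewhere.}\end{cases}
$$

The formulas agree near each sphere, so $\psi$ is a continuous subsolution. ∎

Lemmas 2 and 3 together prove Theorem C.

The cylinder in Lemma 2 is modelled on [HL09, Proposition 2.6]. Superpositions of Riesz kernels are used as subsolutions in [HL14, §10], and gluing by maxima is familiar from pluripotential theory.

## 6. Proof of Theorem D

We again use a single envelope. The condition at $x_j$ is chosen so that it passes to suprema.

Take $\psi$ from Lemma 3 and lower it so that $\psi\le\varphi$ on $\partial\Omega$. There are disjoint balls $\overline B_s(x_j)\subset\Omega$ on which $\psi=\psi(x_j)+h_j$. Write

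$$m_j(v,r)=\max_{\partial B_r(x_j)}(v-h_j).$$

Let $\mathcal G$ consist of the usc functions $v\ge\psi$ on $\overline\Omega$ that are subsolutions in $\Omega$, satisfy $v\le\varphi$ on $\partial\Omega$, and satisfy

$$
v(x_j)\le m_j(v,r)\qquad(0<r\le s,\ \ 1\le j\le k). \tag{4}
$$

Then $\psi\in\mathcal G$, and $H=\sup\mathcal G$ satisfies $\psi\le H\le M=\max\varphi$. Raising a function away from $\Sigma$ preserves (4). Hence Step 2 applies unchanged and gives (3).

**Continuity.** We adapt the usual proof of Hölder continuity for subsolutions with a bounded fundamental solution (cf. [TW], [HLT]). Fix $r\in(0,s]$ and put

$$L=\Big(M-\min_{\overline\Omega}\psi\Big)\Big/\min_{\partial B_r(x_1)}h_1 .$$

If $v\in\mathcal G$ and $\overline B_r(y)\subset\Omega$, then

$$v(x)\le v(y)+L\,h_1(x_1+x-y)$$

holds at $x=y$ and on $\partial B_r(y)$. By comparison on the punctured ball, it holds throughout $B_r(y)$. Taking suprema gives the same inequality for $H$. Exchanging $x$ and $y$ shows that $H$ is continuous in $\Omega$. By (3), $H\in C(\overline\Omega)$.

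It follows that $H$ is a subsolution. It satisfies (4), since $v(x_j)\le m_j(H,r)$ for all $v\in\mathcal G$. So $H\in\mathcal G$, and the supersolution argument of Step 3 shows that $H$ is harmonic in $\Omega\setminus\Sigma$.

**Asymptotics.** By (T), the quotient $(H-H(x_j))/h_j$ has a limit $\theta$ at $x_j$. By (4), it is at least $1$ somewhere on each small sphere about $x_j$. Hence $\theta\ge1$.

Suppose $\theta>1$. Then there are $\rho\in(0,s)$ and $c>H(x_j)$ such that $H>h_j+c$ on the boundary of $B=B_\rho(x_j)$. The function $v=H\vee_B(h_j+c)$ is a subsolution, and $v(x_j)=c$. We check (4) at $x_j$; nothing has changed at the other points.

For $r\le\rho$, (4) holds because $v\ge h_j+c$ on $\overline B$. For $\rho<r\le s$, comparison on $B_r(x_j)\setminus\{x_j\}$ and (4) for $H$ give

$$c<m_j(H,\rho)\le\max\{H(x_j),\,m_j(H,r)\}=m_j(H,r)=m_j(v,r).$$

Thus $v\in\mathcal G$, although $v(x_j)>H(x_j)$. This contradiction shows that $\theta=1$, so $H$ is a solution. ∎
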